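# A short proof of the Penkov–Petukhov theorem on locally simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penkov and Petukhov determined the radical Poisson ideals of $S(\mathfrak g)$ for every locally simple Lie algebra $\mathfrak g$, and hence the associated varieties of ideals of $U(\mathfrak g)$. We derive both halves of their theorem from one rank estimate, proved by differentiating a polynomial twice and evaluating a double commutator on a rank-one operator. We also give a self-contained proof of Baranov's conjecture.

## 1. Statements

The ground field $\mathbb F$ is algebraically closed of characteristic zero. Ideals of associative algebras are two-sided and proper. Let $\mathfrak g=\bigcup\mathfrak g_n$, where $\mathfrak g_1\subset\mathfrak g_2\subset\cdots$ are simple finite-dimensional Lie algebras and $\dim\mathfrak g_n\to\infty$.

An ideal $J\subset S(\mathfrak g)$ is *Poisson* if it is stable under the adjoint action. It has *locally finite codimension* if every $J_n=J\cap S(\mathfrak g_n)$ has finite codimension in $S(\mathfrak g_n)$. Otherwise it has *locally infinite codimension*, and then $J_n$ has infinite codimension for all large $n$. We use the same notation and terms for ideals of $U(\mathfrak g)$. These properties do not depend on the chain.

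We pass to subchains freely. Thus we assume that $\mathfrak g_n=\mathfrak s(V_n)$ has rank at least $5$, where $\mathfrak s$ is a fixed one of the symbols $\mathfrak{sl},\mathfrak{so},\mathfrak{sp}$. We identify $\mathfrak s(V)^*$ with $\mathfrak s(V)$ by the trace form, so that $a\in\mathfrak s(V)$ is the linear function $X\mapsto\operatorname{tr}(aX)$. Orbits and conjugates are taken under $\mathrm{SL}(V)$, $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$. Put
$$\rho(X)=\min_{\lambda\in\mathbb F}\operatorname{rk}(X-\lambda),\qquad \mathfrak g_n^{\le r}=\{X\in\mathfrak g_n:\rho(X)\le r\}.$$
The function $\rho$ is conjugation invariant, and $\rho(\alpha X+\beta Y)\le\rho(X)+\rho(Y)$.

An inclusion $\mathfrak s(W)\subset\mathfrak s(V)$ is a *corner inclusion* if it is extension by zero along a decomposition $V=W\oplus W'$, orthogonal in the cases $\mathfrak{so}$ and $\mathfrak{sp}$. The unions of chains of corner inclusions are $\mathfrak{sl}_\infty,\mathfrak{so}_\infty,\mathfrak{sp}_\infty$. We call these three algebras *finitary*.

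For a corner inclusion, the restriction map $\mathfrak s(V)^*\to\mathfrak s(W)^*$ sends a matrix to its $W$-corner, minus a scalar in the case $\mathfrak{sl}$. It therefore does not increase $\rho$. So, for a chain of corner inclusions, the vanishing ideals $J_n^{\le r}\subset S(\mathfrak g_n)$ of the sets $\mathfrak g_n^{\le r}$ increase with $n$. Their union $J^{\le r}$ is a radical Poisson ideal.

**Theorem** ([PP1, Theorems 3.1 and 3.3]).

**(a)** *If $S(\mathfrak g)$ has a nonzero Poisson ideal of locally infinite codimension, then $\mathfrak g$ is finitary.*

**(b)** *If $\mathfrak g$ is given by a chain of corner inclusions, then every nonzero radical Poisson ideal of $S(\mathfrak g)$ equals $J^{\le r}$ for some $r\ge0$.*

For an ideal $I\subset U(\mathfrak g)$, let $\operatorname{Var}(I)\subset\mathfrak g^*$ be the zero set of $\operatorname{gr}I$.

**Corollary A** ([PP1, Corollary 6.2]). *Let $I\subset U(\mathfrak g)$ be a nonzero ideal. If $I$ has locally finite codimension, then $\operatorname{Var}(I)=0$. Otherwise $\mathfrak g$ is finitary and, for a chain of corner inclusions, $\operatorname{Var}(I)=\varprojlim\mathfrak g_n^{\le r}$ with some $r\ge1$.*

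The algebra $\mathfrak g$ is *diagonal* if the chain can be chosen so that each $V_{n+1}$ is, as a $\mathfrak g_n$-module, a direct sum of copies of $V_n$, $V_n^*$ and the trivial module.

**Corollary B** (Baranov's conjecture; [PP1, Corollary 6.1]). *The augmentation ideal is the only nonzero ideal of $U(\mathfrak g)$ if and only if $\mathfrak g$ is not diagonal.*

## 2. Earlier proofs and what is new

These results are due to Penkov and Petukhov, who prove the two parts of the theorem by separate arguments.

- For (a), they map coverings of coadjoint orbits to Grassmannians, using Luna's slice theorem and the Jacobson–Morozov theorem. They then use moment maps, the Andreev–Popov theorem on generic stabilizers, and further arguments for isotropic Grassmannians.
- For (b), they analyse Jordan forms type by type, using the closure order on nilpotent orbits.
- For Corollary B, they also need a theorem of Zhilinskii [Zh] on coherent local systems.

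Their survey [PP2] refers to [PP1] for the key step, and I know of no other proof for arbitrary chains. Bik [Bi] treats diagonal chains, over more general fields, and in particular proves (b) for $\mathfrak{sl}_\infty$. He proceeds case by case, moving equations into off-diagonal blocks and using an incidence-variety argument of Draisma. Non-diagonal chains are outside the scope of [Bi].

The new ingredient here is the Proposition of §3. It applies to an arbitrary linear subspace of any classical algebra and has two conclusions, one giving (a) and the other (b). Together with an explicit matrix factorization (Lemma 2), it replaces all the orbit geometry above. In §6, a direct argument also replaces the appeal to [Zh].

We use only the Nullstellensatz and similarly basic algebraic geometry, normal forms of bilinear forms, Witt's extension theorem, and textbook Lie theory.

Three ideas are borrowed. Differentiating an equation of least degree is a standard device, used for example in [Dr]. Finishing (a) with the Dynkin index follows [PP1]; the fact needed (Lemma 1) is known [Dy, DP], and we include a proof. The link between diagonality and locally finite associative envelopes, used in §6, goes back to [Zh] and [Ba].

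## 3. The rank estimate

**Proposition.** *Let $\mathfrak h\subset\mathfrak s(V)$ be a linear subspace of dimension $k$, and let $0\ne X\in\mathfrak s(V)$. Suppose that a nonzero $f\in S(\mathfrak h)$ vanishes on the orbit of $X$. Then*
$$\rho(X)\le 2k+8,\qquad\text{and}\qquad\rho(A)\le 2k+8\ \text{ for some }0\neq A\in\mathfrak h.$$

*Proof.* **Step 1: differentiate twice.** Choose such an $f$ of least degree. Write it as a polynomial in a basis $a_1,\dots,a_k$ of $\mathfrak h$, with partial derivatives $f_i$ and $f_{ij}$. Since $f$ is not constant, some $f_i$ is nonzero. By minimality, this $f_i$ does not vanish on the whole orbit. After replacing $X$ by a conjugate, we therefore have
$$A:=\sum_i f_i(X)\,a_i\ne0.$$

The ideal of the orbit is stable under the adjoint action. So for $y,z\in\mathfrak s(V)$, the polynomial
$$\{y,\{z,f\}\}=\sum_i f_i\cdot[y,[z,a_i]]+\sum_{i,j}f_{ij}\cdot[z,a_i]\cdot[y,a_j]$$
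vanishes at $X$. The value of a linear function $[y,b]$ at $X$ is $\operatorname{tr}(y[b,X])$. Hence
$$\operatorname{tr}\Big(y\,\Big[[z,A]+\sum_j c_ja_j,\ X\Big]\Big)=0,$$
where $c_j=\sum_i f_{ij}(X)\operatorname{tr}([z,a_i]X)$ does not depend on $y$. The trace form is nondegenerate, so
$$[X,[A,z]]\in[X,\mathfrak h]\qquad\text{for all }z\in\mathfrak s(V).\tag{1}$$

**Step 2: substitute a rank-one operator.** Fix $v\in V$ and $\varphi\in V^*$ with $\varphi(v)=0$, and put
$$T_{\varphi,v}=\varphi(Av)\,X+\varphi(Xv)\,A.$$
We claim that
$$\rho(T_{\varphi,v})\le k+4.\tag{2}$$
For $w\in V$, let $z$ be the operator $x\mapsto\varphi(x)w$. Since $zv=0$,
$$[X,[A,z]]\,v=(XAz-XzA-AzX+zAX)\,v=-\big(T_{\varphi,v}-\varphi(AXv)\big)w.\tag{3}$$

In the case $\mathfrak{sl}$, the operator $z$ differs by a scalar from an element of $\mathfrak s(V)$. By (1), the vector (3) lies in $[X,\mathfrak h]v$.

In the cases $\mathfrak{so}$ and $\mathfrak{sp}$, write $\varphi=(u,\cdot)$. The adjoint $z^*$ has image in $\mathbb Fu$, and $z-z^*\in\mathfrak s(V)$. By (1) applied to $z-z^*$, the vector (3) lies in
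$$[X,\mathfrak h]v+\operatorname{span}(u,\ Au,\ Xu,\ XAu).$$

In every case, (3) lies in a space of dimension at most $k+4$ that does not depend on $w$. This proves (2).

**Step 3: separate $A$ and $X$.** If $B\in\mathfrak s(V)$ satisfies $\varphi(Bv)=0$ whenever $\varphi(v)=0$, then $B$ preserves every line. So $B$ is a traceless scalar, that is, $B=0$.

If $A=cX$, then $c\neq 0$, and some $T_{\varphi,v}=2c\,\varphi(Xv)X$ is nonzero by this observation. Then (2) bounds both $\rho(A)$ and $\rho(X)$.

If $A$ and $X$ are linearly independent, the same observation shows that the pairs $(\varphi(Av),\varphi(Xv))$ with $\varphi(v)=0$ span $\mathbb F^2$. So $A$ and $X$ are linear combinations of two operators $T_{\varphi,v}$, and (2) gives the bound $2k+8$ for both. ∎

For a Poisson ideal $J\subset S(\mathfrak g)$, let $Z_n\subset\mathfrak g_n$ denote the zero set of $J_n$. It is a nonempty union of orbits. In particular, the radical of $J$ is Poisson. Since $\{0\}$ is the only finite orbit, $J_n$ has finite codimension if and only if $Z_n=\{0\}$.

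## 4. Proof of part (a)

Fix an $\mathfrak{sl}_2$-triple in $\mathfrak g_1$ with semisimple element $H$. Then $t_n=\operatorname{tr}_{V_n}(H^2)$ is a positive integer.

**Lemma 1.** *The sequence $t_n$ is nondecreasing. If it is bounded, then $\mathfrak g$ is finitary.*

*Proof.* The nonzero weights of $V_n$ have multiplicity one and form the Weyl orbit of $\varepsilon_1$. Let $N$ be their number. We claim that every nonzero integral weight $\mu$ of $\mathfrak g_n$ has at least $N$ Weyl conjugates, and that $|\mu|\ge|\varepsilon_1|$, with equality of lengths only for $\mu=\pm\varepsilon_i$.

- For $\mathfrak{sl}_N$, represent $\mu$ by a nonconstant integer vector whose largest entry occurs $p$ times. It has at least $\binom Np\ge N$ conjugates, and
$$N|\mu|^2=\sum_{i<j}(\mu_i-\mu_j)^2\ge p(N-p)\ge N-1.$$
Equality throughout forces $\mu=\pm\varepsilon_i$.
- For $\mathfrak{so}$ and $\mathfrak{sp}$ of rank $l\ge5$, we have $N=2l$ and $\mu\in\mathbb Z^l\cup(\frac12+\mathbb Z)^l$. The claim about lengths follows, since $l/4>1$. If $\mu$ has $p$ nonzero entries, it has at least $2\binom lp\ge2l$ conjugates when $p<l$, and at least $2^{l-1}\ge2l$ when $p=l$.

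The trace forms of $V_{n+1}$ and $V_n$ on the simple algebra $\mathfrak g_n$ are proportional. Evaluating them on $H$, and summing them over an orthonormal basis of a Cartan subalgebra, gives
$$\frac{t_{n+1}}{t_n}=\frac{\sum_\mu|\mu|^2}{N|\varepsilon_1|^2},$$
where $\mu$ runs over the $\mathfrak g_n$-weights of $V_{n+1}$ with multiplicity. By the claim, this ratio is at least $1$. It equals $1$ only if $V_{n+1}$ is the sum of a trivial module and one copy of $V_n$ or $V_n^*$.

In that event $\mathfrak g_n\subset\mathfrak g_{n+1}$ is a corner inclusion. For $\mathfrak{sl}$, we replace $V_{n+1}$ by its dual if necessary. For $\mathfrak{so}$ and $\mathfrak{sp}$, Schur's lemma shows that the two summands are orthogonal and that the form restricts to a multiple of the given form on $V_n$. If $t_n$ is bounded, this applies successively to all large $n$. ∎

*Proof of (a).* Let $J$ be a nonzero Poisson ideal of locally infinite codimension. Discard initial terms of the chain so that $J_1\ne0$ and $Z_m\ne\{0\}$ for all $m$. Put $k=\dim\mathfrak g_1$ and fix $m$.

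Apply the Proposition to $\mathfrak h=\mathfrak g_1\subset\mathfrak s(V_m)$ and a nonzero $X\in Z_m$. It gives $0\ne A\in\mathfrak g_1$ and $\lambda\in\mathbb F$ such that $A-\lambda$ has rank at most $2k+8$ on $V_m$. Choose $B\in\mathfrak g_1$ with $[A,B]\ne0$. Then $[A,B]=[A-\lambda,B]$ has rank at most $4k+16$ on $V_m$.

The simply connected group of $\mathfrak g_1$ acts on $V_m$. So the conjugates of $[A,B]$ in $\mathfrak g_1$ have the same rank, and they span $\mathfrak g_1$ by simplicity. Choosing a basis among them gives
$$\dim(\mathfrak g_1V_m)\le d:=k(4k+16).$$
By $\mathfrak{sl}_2$-theory, the eigenvalues of $H$ on $\mathfrak g_1V_m$ are integers of absolute value less than $d$. Hence $t_m\le d^3$ for all $m$, and Lemma 1 applies. ∎

## 5. Proof of part (b)

**Lemma 2.** *Let $\mathfrak s(W)\subset\mathfrak s(V)$ be a corner inclusion with $\dim W>2r$ and $\dim V\ge2\dim W$. Let $X\in\mathfrak s(V)$ have $\rho(X)=r$. Then every $Y\in\mathfrak s(W)$ with $\rho(Y)\le r$ is the restriction of a conjugate of $X$.*

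*Proof.* We may assume that $\operatorname{rk}Y\le\operatorname{rk}X=r$. For $\mathfrak{sl}$, we add scalars to $X$ and $Y$, which does not change the functionals they define. For $\mathfrak{so}$ and $\mathfrak{sp}$, this already holds. Indeed, taking adjoints gives $\operatorname{rk}(X-\lambda)=\operatorname{rk}(X+\lambda)$. If this rank is at most $r$, the scalar operator $2\lambda$ has rank at most $2r$, so $\lambda=0$. The same argument applies to $Y$.

Let $V''$ be a complement to $\ker X\cap\operatorname{im}X$ in $\ker X$, and let $V'\supset\operatorname{im}X$ be a complement to $V''$ in $V$. For $\mathfrak{so}$ and $\mathfrak{sp}$ we have $\operatorname{im}X=(\ker X)^\perp$, so $V''$ is nondegenerate, and we take $V'=(V'')^\perp$.

Now $X|_{V'}$ has rank $r$, and $\dim V''\ge\dim V-2r\ge\dim W$. We can therefore factor successively
$$Y=q'Xj',\qquad 1_W-q'j'=q''j'',$$
with linear maps $W\xrightarrow{j'}V'\xrightarrow{q'}W$ and $W\xrightarrow{j''}V''\xrightarrow{q''}W$.

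For $\mathfrak{so}$ and $\mathfrak{sp}$, we can do this with $q'=(j')^*$ and $q''=(j'')^*$. Indeed, by the normal forms over $\mathbb F$, a symmetric or alternating form is a pullback of any form of the same symmetry and at least the same rank. So first write $(Y\cdot,\cdot)$ as the pullback of $(X\cdot,\cdot)|_{V'}$ along some $j'$. Then write $(\cdot,\cdot)_W-(j'\cdot,j'\cdot)$ as the pullback of $(\cdot,\cdot)|_{V''}$ along some $j''$.

In all cases, the maps $j=j'+j''\colon W\to V$ and $q=(q',q'')\colon V\to W$ satisfy
$$qj=1_W,\qquad qXj=Y.$$
Choose $g\in\mathrm{GL}(V)$ with $g|_W=j$ and $gW'=\ker q$. Then the $W$-corner of $g^{-1}Xg$ is $Y$.

For $\mathfrak{sl}$, rescale $g$ to have determinant $1$. For $\mathfrak{so}$ and $\mathfrak{sp}$, we have $q=j^*$, so $j$ is an isometric embedding and $\ker q=(jW)^\perp$. By Witt's theorem we can take $g$ to be an isometry. For $\mathfrak{so}$, if $\det g=-1$, precompose $g$ with the reflection in a non-isotropic vector of $W'$. ∎

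*Proof of (b).* Let $J$ be a nonzero radical Poisson ideal, and discard initial terms so that $J_1\ne0$. By the Proposition, the numbers
$$r_m=\max\{\rho(X):X\in Z_m\}$$
are at most $2\dim\mathfrak g_1+8$. Let $r$ be a value that they take infinitely often.

Given $n$ with $\dim V_n>2r$, choose $m$ with $r_m=r$ and $\dim V_m\ge2\dim V_n$. Restriction maps $Z_m$ into $\mathfrak g_n^{\le r}$, and onto it by Lemma 2. By the Nullstellensatz, a polynomial $f\in S(\mathfrak g_n)$ lies in $J$ if and only if it vanishes on $Z_m$, that is, if and only if it vanishes on $\mathfrak g_n^{\le r}$. Thus $J_n=J_n^{\le r}$ for all large $n$, and $J=J^{\le r}$. ∎

This completes the proof of the Theorem.

## 6. Ideals of the enveloping algebra

*Proof of Corollary A.* If $I$ has locally finite codimension, then every $x\in\mathfrak g$ is algebraic modulo $I$. So a power of $x$ lies in $\operatorname{gr}I$, and $\operatorname{Var}(I)=0$.

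Otherwise, consider the nonzero radical Poisson ideal $J=\sqrt{\operatorname{gr}I}$. Suppose that it has locally finite codimension. Then $Z_1=\{0\}$, so a power of some nonzero $x\in\mathfrak g_1$ lies in $\operatorname{gr}I$. This power lies in $\operatorname{gr}(I_m)$ for all large $m$. The zero set of $\operatorname{gr}(I_m)$ is then a union of orbits contained in a hyperplane of the simple algebra $\mathfrak g_m$, so it is $\{0\}$. Hence $I_m$ has finite codimension for all large $m$, a contradiction.

By the Theorem, $\mathfrak g$ is finitary and $J=J^{\le r}$. Here $r\ge1$, because $J^{\le0}$ has codimension one. Each $\mathfrak g_n^{\le r}$ is closed, being the image of a closed set under the finite morphism $\{(X,\lambda):\det(X-\lambda)=0\}\to\mathfrak g_n$. So the zero set of $J$ is $\varprojlim\mathfrak g_n^{\le r}$. ∎

*Proof of Corollary B.* For a diagonal chain, the annihilators of $V_n\oplus V_n^*\oplus\mathbb F$ in $U(\mathfrak g_n)$ increase with $n$. Their union is a nonzero ideal that meets $\mathfrak g$ trivially, so it is not the augmentation ideal.

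Conversely, let $I$ be a nonzero ideal other than the augmentation ideal. We show that $\mathfrak g$ is diagonal. Finitary algebras are diagonal, so assume that $\mathfrak g$ is not finitary. Then $I$ has locally finite codimension by Corollary A, and $t_n\to\infty$ by Lemma 1.

Since $\mathfrak g$ is simple and not contained in $I$, it embeds in $U(\mathfrak g)/I$. On this quotient, left and right multiplication by $H$ are commuting algebraic operators. So $\operatorname{ad}H$ has only finitely many eigenvalues on $\mathfrak g$.

Let $h_1\ge h_2\ge\cdots$ be the eigenvalues of $H$ on $V_n$. They are integers, symmetric about $0$. Choose a Cartan subalgebra of $\mathfrak g_n$ containing $H$, and positive roots making $H$ dominant. The highest root takes the value $2h_1$ or $h_1+h_2$ on $H$, so $h_1$ is bounded independently of $n$. Pass to a subchain on which $h_1$ has a constant value $b>0$. Since $t_n=\sum h_i^2\to\infty$, we may also assume that at least $2b+3$ of the $h_i$ are positive, for every $n$.

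The highest weights of $V_n$ and $V_n^*$ take the value $b$ on $H$. Every other fundamental weight takes a larger value:

- a weight that is not a spin weight takes a value at least $h_1+h_2>b$ (for $\mathfrak{sl}$, use the symmetry of the $h_i$);
- a spin weight in rank $l$ takes the value $\frac12(h_1+\dots+h_{l-1}\pm h_l)\ge\frac12(h_1+\dots+h_{l-2})>b$.

If $\mu$ is the highest weight of a $\mathfrak g_n$-constituent of $V_{n+1}$, then $\mu(H)$ is an eigenvalue of $H$ on $V_{n+1}$, so $\mu(H)\le b$. As $\mu$ is a sum of fundamental weights, the constituent is trivial, $V_n$ or $V_n^*$. Thus the chain is diagonal. ∎

## References

[Ba] A. A. Baranov, *Diagonal locally finite Lie algebras and a version of Ado's theorem*, J. Algebra 199 (1998), 1–39.

[Bi] A. Bik, *Noetherianity up to conjugation of locally diagonal inverse limits*, arXiv:1802.10337.

[DP] I. Dimitrov and I. Penkov, *Locally semisimple and maximal subalgebras of the finitary Lie algebras $gl(\infty)$, $sl(\infty)$, $so(\infty)$, and $sp(\infty)$*, J. Algebra 322 (2009), 2069–2081.

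[Dr] J. Draisma, *Topological Noetherianity of polynomial functors*, J. Amer. Math. Soc. 32 (2019), 691–707.

[Dy] E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Mat. Sbornik 30 (1952), 349–462.

[PP1] I. Penkov and A. Petukhov, *On ideals in the enveloping algebra of a locally simple Lie algebra*, arXiv:1210.0466.

[PP2] I. Penkov and A. Petukhov, *On ideals in $U(\mathfrak{sl}(\infty))$, $U(\mathfrak o(\infty))$, $U(\mathfrak{sp}(\infty))$*, arXiv:1511.01733.

[Zh] A. G. Zhilinskii, *Coherent finite-type systems of inductive families of non-diagonal inclusions* (Russian), Dokl. Akad. Nauk Belarusi 36 (1992), 9–13.
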